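\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{microtype, mathtools, amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
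\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{{\rm\textbf{(fg)}}}
\newcommand{\hfg}{{\rm\textbf{(hfg)}}}
\newcommand{\FG}{{\rm\textbf{(F)}}}

\begin{document}

\title[A sharp torsion bound for lifting finite generation]
{A sharp torsion bound for lifting \\ finite generation of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be an algebra or a Hopf algebra that is free of finite rank over a discrete valuation ring of residue characteristic $p$, and suppose that its special fibre has finitely generated cohomology. Over number rings, Nguyen, Wang and Witherspoon lifted finite generation to the generic fibre, assuming that the integral cohomology is torsion free in every degree.

We replace this assumption by a bound on the exponent of the torsion in a single degree. In the unramified case, if the special fibre has parameters of degree $d$, it is enough that some integer $N\ge 1$ annihilate the torsion in degree $dN+1$. Our condition is equivalent to finite generation of the integral cohomology ring. For Hochschild cohomology the bound is optimal for every $N$, every $p$ and every ramification index. In equal characteristic it weakens the collapse hypothesis on the May spectral sequence of a filtered algebra. We also show that the criterion is necessary for finite generation in characteristic zero at all but finitely many primes.
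\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology $\HH^*(A)$ of a finite dimensional algebra $A$ is a graded commutative ring \cite{Ger}, and it acts on the cohomology of every $A$-module. The resulting support varieties reflect the homological behaviour of modules when the following condition holds \cite{EHSST}.

\vspace{0.5em}
\begin{itemize}
\item[\fg:] For each finitely generated $A$-bimodule $M$, the $\HH^*(A)$-module $\HH^*(A,M)$ is noetherian.
\end{itemize}
\vspace{0.5em}

\noindent
For a finite dimensional Hopf algebra $A$ over a field $k$, the corresponding condition uses the ring $\coh^*(A,k)$.

\vspace{0.5em}
\begin{itemize}
\item[\hfg:] For each finitely generated $A$-module $M$, the $\coh^*(A,k)$-module $\coh^*(A,M)$ is noetherian.
\end{itemize}
\vspace{0.5em}

\noindent
Etingof and Ostrik \cite{EO} conjectured that \hfg\ always holds. Known cases include cocommutative Hopf algebras \cite{FS} and complex pointed Hopf algebras over abelian groups \cite{AAPW}. See \cite{Ber} for the relation between the two conditions.

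Nguyen, Wang and Witherspoon \cite{NWW} proposed to study these conditions by reduction modulo $p$. Let $A$ be a complex Hopf algebra with a free form $B$ over a localized ring of algebraic integers $\cR$. Let $F$ be a finite residue field of $\cR$, and put $A'=B\ot_\cR F$. In its corrected form, \cite[Theorem 5.5]{NWW} lifts \hfg\ from $A'$ to $A$, provided that
\begin{equation}\label{eq:tor}
\Tor_1^\cR(\coh^n(B,\cR),F)=0=\Tor_1^\cR(\coh^n(B,W),F)\qquad\text{for all } n\ge 0,
\end{equation}
where $W$ is a lattice in the radical. The analogue for \fg\ is \cite[Theorem 5.6]{NWW}. For \fg\ some hypothesis is needed: a quantum exterior algebra satisfies \fg\ only when its parameter is a root of unity \cite{BO,BGMS}, which is automatic over a finite field. However, \eqref{eq:tor} consists of infinitely many conditions, and it forces $A$ and $A'$ to have the same Poincar\'e series. We determine how much torsion the lifting method can tolerate. \\

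\noindent
\underline{{\bf Main Results:}} Let $\cO$ be a discrete valuation ring with normalized valuation $v$, uniformizer $\pi$ and residue characteristic $p>0$. For $N\ge 1$ set
\begin{equation}\label{eq:mu}
\mu(N)=\min_{1\le j\le N}\left\{\,j+v\left(\tbinom Nj\right)\right\}.
\end{equation}
Let $B$ be an algebra or a Hopf algebra that is free of finite rank over $\cO$. Let $\tau(n)$ be the least $r\ge 0$ such that $\pi^r$ annihilates the torsion submodule of $\HH^n(B)$, respectively of $\coh^n(B,\cO)$. Suppose that the special fibre satisfies \fg, respectively \hfg, with parameters of degree $d$ (Definition~\ref{def:par}). Our main result, Theorem~\ref{thm:main}, says that $B$ satisfies the same condition over $\cO$ if and only if
\begin{equation}\label{eq:crit}
\tau(dN+1)<\mu(N)\qquad\text{for at least one } N\ge 1.
\end{equation}
The generic fibre then satisfies it too. Thus only one degree matters, torsion is allowed in that degree, and no auxiliary module $W$ is involved. When $v(p)=1$, the inequality means that $N$ annihilates the torsion in degree $dN+1$.

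The bound cannot be improved for algebras. For every $p$ and every value of $v(p)$, Theorem~\ref{thm:sharp} gives an algebra of rank $16$ with $d=2$ and
$$\HH^{2N+1}(B)\cong \cO/\pi^{\mu(N)}\qquad\text{for all } N\ge 1,$$
whose special fibre satisfies \fg\ and whose generic fibre does not.

Since $\cO$ may have characteristic $p$, the main result applies to Rees algebras. In \cite[Theorem 4.9]{NWW}, the finite generation conditions pass from $\gr A$ to a filtered algebra $A$ when the May spectral sequence collapses at a finite page. In Theorem~\ref{thm:filtered} we obtain both the collapse and the finite generation from a bound on the length of the differentials leaving one total degree.

Finally, we consider the converse. If $A$ satisfies \fg\ or \hfg\ in characteristic zero, then at all but finitely many primes so does $A'$, and \eqref{eq:tor} holds. This yields a necessary and sufficient condition that refers only to the reductions of $A$, and it does not require $A$ to be defined over a number field (Theorem~\ref{thm:global}). When the special fibre has a single parameter, \eqref{eq:crit} is necessary at every prime (Proposition~\ref{prop:one}).

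The link between bounded torsion and finite generation is known for group schemes (see van der Kallen \cite{vdK} and the references there) and for topological spaces \cite{ACFJS}. Our contribution is the reduction to one degree and the exact threshold. It rests on a cochain identity, proved in Section~\ref{sec:trans}, which is an integral form of Kudo's transgression theorem \cite{Kudo} and of Browder's formula for Bocksteins of $p$-th powers \cite{Bro}. The iterated circle products in it are those of Tourtchine \cite{Tou}. The use of transgression to prove finite generation for Hopf algebras goes back to Wilkerson \cite{Wil}.

Two questions are not settled here. We do not prove that \eqref{eq:crit} is automatic for Hopf algebras; our optimality statement concerns associative algebras only. Nor do we decide whether finite generation for both fibres implies \eqref{eq:crit} at the exceptional primes when more than one parameter is needed.


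\section{Preliminaries}\label{sec:prelim}

Throughout, $\cR$ is a commutative noetherian ring, $\ot=\ot_\cR$, and $B$ is an $\cR$-algebra that is free of finite rank. A subscript denotes extension of scalars.

\subsection{Cohomology over a base ring}
We treat two settings at once.
\begin{itemize}
\item In the {\bf Hochschild setting}, $\Gamma=B^e=B\ot B^{op}$ and $\one=B$.
\item In the {\bf Hopf setting}, $B$ is a Hopf algebra with counit $\varepsilon$, $\Gamma=B$ and $\one=\cR$.
\end{itemize}
By a \emph{module} we mean a finitely generated left $\Gamma$-module, unless another ring is named. We write
$$\cH^*(B,M)=\Ext^*_\Gamma(\one,M),\qquad \cH^*(B)=\cH^*(B,\one).$$
The ring $\cH^*(B)$ is graded commutative \cite{Ger,SA}. We say that $B$ satisfies \FG\ if $\cH^*(B,M)$ is noetherian over $\cH^*(B)$ for every module $M$. Over a field this is \fg\ in the first setting and \hfg\ in the second.

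The groups $\cH^n(B,M)$ are computed by the complex $C^n(M)=\Hom_\cR(B^{\ot n},M)$ with differential
\begin{align*}
(\delta f)(b_1,\dots,b_{n+1})={}&b_1f(b_2,\dots,b_{n+1})+\sum_{i=1}^n(-1)^if(b_1,\dots,b_ib_{i+1},\dots,b_{n+1})\\
&+(-1)^{n+1}f(b_1,\dots,b_n)b_{n+1},
\end{align*}
where in the Hopf setting $B$ acts on the right of $M$ through $\varepsilon$. The cup product
$$(g\smile f)(b_1,\dots,b_{m+n})=g(b_1,\dots,b_m)f(b_{m+1},\dots,b_{m+n})$$
makes $C^*=C^*(\one)$ a differential graded algebra, and $C^*(M)$ a right differential graded module over it. The functor $M\mapsto C^*(M)$ is exact, so long exact cohomology sequences are $\cH^*(B)$-linear. Each $\cH^n(B,M)$ is a finitely generated $\cR$-module, and its formation commutes with flat base change. If an ideal $I\subset\cR$ annihilates $M$, then $\cH^*(B,M)=\cH^*(B/IB,M)$.

\subsection{Parameter systems}

\begin{definition}\label{def:par}
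Let $d$ be a positive even integer. A {\bf parameter system of degree $d$} for $B$ is a finite sequence $\zeta=(\zeta_1,\dots,\zeta_c)$ in $\cH^d(B)$ such that $\cH^*(B,M)$ is finitely generated over $\cR[\zeta]=\cR[\zeta_1,\dots,\zeta_c]$ for every module $M$. We do not require the $\zeta_j$ to be algebraically independent, or nonzero.
\end{definition}

The $N$-th powers of the members of a parameter system again form one. Moreover, $B$ satisfies \FG\ if and only if it has a parameter system. Indeed, under \FG\ the ring $\cH^*(B)$ is noetherian, so it is generated over $\cH^0(B)$ by finitely many homogeneous elements of positive degree. Suitable powers of these have a common even degree and form a parameter system. The converse holds because $\cR[\zeta]$ is noetherian.

\begin{lemma}\label{lem:local}
Let $\cR$ be local with maximal ideal $\fm$ and residue field $k$. If $\zeta_1,\dots,\zeta_c\in\cH^d(B)$ reduce to a parameter system for $B_k$, then they form a parameter system for $B$.
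\end{lemma}

\begin{proof}
The modules $M$ for which $\cH^*(B,M)$ is finitely generated over $\cR[\zeta]$ are closed under extensions. By hypothesis they include those annihilated by $\fm$, hence all modules of finite length. We induct on the Krull dimension of $M$ over $\cR$. After dividing by the $\fm$-power torsion submodule, we may assume that some $x\in\fm$ is a nonzerodivisor on $M$. Then
$$\cH^*(B,M)/x\cH^*(B,M)\hookrightarrow\cH^*(B,M/xM),$$
so the left side is finitely generated by induction. Lift finitely many homogeneous generators. By Nakayama's lemma, applied in each degree, the lifts generate $\cH^*(B,M)$.
\end{proof}

\subsection{Koszul objects}
We recall a standard construction; see, e.g., \cite[\S 5]{BIK}. The module $\one$ is the unit for a derived tensor product, taken over $B$ in the Hochschild setting and over $\cR$ in the Hopf setting. Hence a class in $\cH^d(B)$, with $d$ even, defines a natural transformation $X[-d]\to X$ on the bounded derived category of modules. It induces the usual action on $\cH^*(B,M)$. Given $\zeta_1,\dots,\zeta_c\in\cH^d(B)$, put
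$$X_0=\one,\qquad X_j=\operatorname{cone}\big(\zeta_j:X_{j-1}[-d]\to X_{j-1}\big),\qquad X(\zeta)=X_c.$$
This construction commutes with flat base change. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules.

\begin{lemma}\label{lem:koszul}
Let $d>0$ be even and $\zeta_1,\dots,\zeta_c\in\cH^d(B)$.
\begin{enumerate}[\rm(i)]
\item If $X(\zeta)$ is perfect, then $\zeta$ is a parameter system. The converse holds when $\cR$ is a field.
\item Suppose that $\cR$ is a field and that $\zeta_1$ alone is a parameter system. Then there is an $n_0\ge 0$ such that $\zeta_1:\cH^n(B,M)\to\cH^{n+d}(B,M)$ is bijective for all $n\ge n_0$ and all modules $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $M$ and put $E_j^n=\Hom(X_j,M[n])$. Each $E_j$ is a graded $\cR[\zeta]$-module that is bounded below and finite over $\cR$ in each degree. There are $\cR[\zeta]$-linear exact sequences
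\begin{equation}\label{eq:koszul}
\cdots\to E_j^n\to E_{j-1}^n\xrightarrow{\ \zeta_j\ }E_{j-1}^{n+d}\to E_j^{n+1}\to\cdots.
\end{equation}
If $E_{j-1}$ is finitely generated, so is $E_j$. If $E_j$ is finitely generated, so is $E_{j-1}/\zeta_jE_{j-1}$, and hence so is $E_{j-1}$ by induction on degrees. The sequence also shows that $\zeta_j^2E_j=0$, and that an element acting nilpotently on $E_{j-1}$ acts nilpotently on $E_j$. So every $\zeta_j$ acts nilpotently on $E_c$.

It follows that $\cH^*(B,M)=E_0$ is finitely generated if and only if $E_c^n=0$ for $n\gg0$. This vanishing holds for all $M$ if $X(\zeta)$ is perfect. Over a field, the vanishing for $M=\Gamma/\operatorname{rad}\Gamma$ says that the minimal projective resolution of $X(\zeta)$ is bounded. This proves (i). In (ii), $X_1$ is perfect, so $E_1^n$ vanishes above a degree independent of $M$. Now apply \eqref{eq:koszul}.
\end{proof}

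In particular, over fields \FG\ is preserved by extension of scalars, since perfect complexes remain perfect. It also descends along field extensions, by faithful flatness. These two facts are \cite[Lemma 3.1 and Remark 3.2]{NWW}.


\section{A transgression formula for powers of cochains}\label{sec:trans}

If $z$ is a cocycle modulo an ideal $I$, then so is $z^N$. We correct $z^N$ so that it becomes a cocycle modulo a smaller ideal.

\begin{prop}\label{prop:trans}
Let $I\subset\cR$ be an ideal, let $d>0$ be even, and let $z\in C^d$ satisfy $\delta z\in IC^{d+1}$. For every $N\ge 1$ there is a cochain $z_N\in C^{dN}$ such that
$$z_N\equiv z^N \pmod{IC^{dN}},\qquad \delta z_N\in\sum_{j=1}^N\binom Nj I^jC^{dN+1}.$$
\end{prop}

\begin{proof}
Consider first the Hochschild setting. Put $y=\delta z$, a cocycle of odd degree $d+1$. Let $D$ be the operator of degree $d$ on $C^*$ given by the circle product with $y$:
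$$(Df)(b_1,\dots,b_{m+d})=\sum_{i=1}^m f\big(b_1,\dots,b_{i-1},y(b_i,\dots,b_{i+d}),b_{i+d+1},\dots,b_{m+d}\big),\qquad f\in C^m.$$
It is immediate that $D(f\smile g)=Df\smile g+f\smile Dg$. For a cocycle $y$ of odd degree, Gerstenhaber's homotopy formula \cite[\S7, Theorem 3]{Ger} reads
\begin{equation}\label{eq:ger}
D(\delta f)-\delta(Df)=y\smile f-(-1)^mf\smile y,\qquad f\in C^m.
\end{equation}
Define operators $U$ and $R_w$, for $w$ a cochain of odd degree, by
$$Uf=z\smile f+Df,\qquad R_wf=(-1)^mf\smile w,\qquad f\in C^m.$$
Formula \eqref{eq:ger} and the Leibniz rules for $\delta$ and $D$ give
$$\delta U-U\delta=R_y,\qquad UR_w-R_wU=R_{Dw}.$$
By the second relation and induction, $U^iR_y=\sum_{l=0}^i\binom il R_{D^ly}U^{i-l}$. Since $\sum_{i=0}^{N-1}\binom il=\binom N{l+1}$, the first relation now gives
$$\delta U^N-U^N\delta=\sum_{i=0}^{N-1}U^iR_yU^{N-1-i}=\sum_{j=1}^N\binom NjR_{D^{j-1}y}\,U^{N-j}.$$
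Set $z_N=U^N(1)$ for $N\ge 0$. Evaluating at the cocycle $1\in C^0$, we obtain
\begin{equation}\label{eq:trans}
\delta z_N=\sum_{j=1}^N\binom Nj\, z_{N-j}\smile D^{j-1}y.
\end{equation}
As $y\in IC^*$, the $\cR$-linear operator $D$ maps $C^*$ into $IC^*$. Thus $z_N\equiv z^N$ modulo $I$, and $D^{j-1}y\in I^jC^*$. This proves the statement in the Hochschild setting.

In the Hopf setting, define $\iota:\Hom_\cR(B^{\ot n},\cR)\to\Hom_\cR(B^{\ot n},B)$ in Sweedler notation by
$$(\iota f)(b_1,\dots,b_n)=\sum f\big((b_1)_{(1)},\dots,(b_n)_{(1)}\big)\,(b_1)_{(2)}\cdots(b_n)_{(2)}.$$
This is a chain map to the Hochschild complex: the outer terms of the differentials agree by the counit axiom, and the inner terms agree because the coproduct is multiplicative. Composition with $\varepsilon$ is a map $\varepsilon_*$ of differential graded algebras in the other direction, and $\varepsilon_*\iota$ is the identity. So $\varepsilon_*\big((\iota z)_N\big)$ has the required properties.
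\end{proof}


\section{Lifting the finite generation conditions over a discrete valuation ring}\label{sec:lift}

In this section $\cO$ is a discrete valuation ring with uniformizer $\pi$, normalized valuation $v$, fraction field $K$, and residue field $k$ of characteristic $p>0$. We put $e=v(p)$, allowing $e=\infty$, and write $v_p$ for the $p$-adic valuation of an integer. We first evaluate the function \eqref{eq:mu}.

\begin{lemma}\label{lem:mu}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $i=v_p(N)$, then, with the convention $0\cdot\infty=0$,
$$\mu(N)=\min_{0\le s\le i}\big\{p^s+(i-s)e\big\}.$$
In particular $\mu(N)\to\infty$ as $i\to\infty$. We have $\mu(N)=i+1$ if $e=1$, and $\mu(N)=p^i$ if $e=\infty$.
\item Suppose that $k\ne\mathbb F_p$, or that $e$ is not of the form $(p-1)p^s$. Then $\pi$ can be chosen so that $v\big((1+\pi)^N-1\big)=\mu(N)$ for all $N\ge1$.
\end{enumerate}
\end{lemma}

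\begin{proof}
For $1\le j\le p^i$ we have
\begin{equation}\label{eq:binom}
\binom Nj=\frac Nj\prod_{l=1}^{j-1}\Big(\frac Nl-1\Big),
\end{equation}
and each factor of the product is congruent to $-1$ modulo $p\mathbb Z_{(p)}$. Thus $v\big(\binom Nj\big)=(i-v_p(j))e$ in this range. In \eqref{eq:mu}, an index $j>p^i$ gives a larger value than $j=p^i$. So the minimum is attained only at indices $j=p^s$ with $s\le i$, which proves (i).

Now expand $(1+\pi)^N-1=\sum_{j\ge1}\binom Nj\pi^j$. If $e=\infty$, the term with $j=p^i$ is the only one of minimal valuation. If $e<\infty$, the successive differences of the sequence $p^s+(i-s)e$ are $(p-1)p^s-e$, and they increase strictly. So again there is only one term of minimal valuation, unless $e=(p-1)p^s$ for some $s<i$.

In that case there are two such terms, with $j=p^s$ and $j=p^{s+1}$. By \eqref{eq:binom}, their sum is congruent to
$$\frac N{p^{s+1}}\,\pi^{p^s}(p+\pi^e)$$
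modulo $\pi^{\mu(N)+1}$. It is therefore enough that $v(p+\pi^e)=e$. If this fails, replace $\pi$ by $u\pi$, where the residue of the unit $u$ lies outside $\mathbb F_p$. Then $u^e-1$ is a unit, and $p+u^e\pi^e=(p+\pi^e)+(u^e-1)\pi^e$ has valuation $e$.
\end{proof}

Recall that $\tau(n)$ is the least $r\ge 0$ such that $\pi^r$ annihilates the torsion submodule of $\cH^n(B)$.

\begin{theorem}\label{thm:main}
Let $B$ be an algebra (resp.\ Hopf algebra) that is free of finite rank over $\cO$. Assume that $B_k$ satisfies \fg\ (resp.\ \hfg), with a parameter system of degree $d$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\tau(dN+1)<\mu(N)$ for some $N\ge1$.
\item $B$ satisfies \FG\ over $\cO$.
\item $\cH^*(B)$ is a finitely generated $\cO$-algebra.
\item The sequence $\tau(n)$ is bounded.
\end{enumerate}
If they hold, then $B_L$ satisfies \fg\ (resp.\ \hfg) for every field $L\supseteq K$. For any $N$ as in {\rm(i)}, both $B$ and $B_L$ have a parameter system of degree $dN$.
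\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Write $\mu=\mu(N)$. Let $\bar z\in\cH^d(B_k)$ be a member of the parameter system, and lift a representing cocycle to a cochain $z\in C^d$. Proposition~\ref{prop:trans} with $I=(\pi)$ gives cochains $z_N$ and $w$ such that
$$z_N\equiv z^N\pmod\pi,\qquad \delta z_N=\pi^\mu w.$$
Since $C^*$ is torsion free, $w$ is a cocycle. Its class in $\cH^{dN+1}(B)$ is torsion, so (i) gives $\pi^{\mu-1}w=\delta h$ for some $h\in C^{dN}$. Then $z_N-\pi h$ is a cocycle, and its class reduces to $\bar z^N$. In this way we lift the $N$-th power of each parameter. By Lemma~\ref{lem:local}, the lifts form a parameter system of degree $dN$ for $B$.

(ii)$\Rightarrow$(iii): The ring $\cH^*(B)$ is a finite module over the subalgebra generated by a parameter system.

(iii)$\Rightarrow$(iv): The ring $\cH^*(B)$ is noetherian, so its torsion ideal is finitely generated. One power of $\pi$ annihilates all the generators.

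(iv)$\Rightarrow$(i): The function $\mu$ is unbounded by Lemma~\ref{lem:mu}(i).

Finally, every finitely generated $\Gamma_K$-module has the form $M_K$ for a finitely generated $\Gamma$-module $M$, and $\cH^*(B_K,M_K)=\cH^*(B,M)_K$. So a parameter system for $B$ is one for $B_K$. It remains one for $B_L$ by Lemma~\ref{lem:koszul}(i).
\end{proof}

The strict inequality in (i) cannot be relaxed, even if the relaxed inequality is assumed for all $N$.

\begin{theorem}\label{thm:sharp}
Suppose that $k\neq\mathbb F_p$, or that $e$ is not of the form $(p-1)p^s$. There is an $\cO$-algebra $B$, free of rank $16$, such that:
\begin{enumerate}[\rm(i)]
\item $B_k$ satisfies \fg, with a single parameter of degree $2$;
\item $\HH^{2N+1}(B)\cong\cO/\pi^{\mu(N)}$ for every $N\ge1$;
\item $B_K$ does not satisfy \fg.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\pi$ as in Lemma~\ref{lem:mu}(ii) and put $q=1+\pi$. Then $v(q^N-1)=\mu(N)$ is finite for all $N$, so $q$ is not a root of unity. Let $B$ be the algebra $T_q$ of the Appendix. Its special fibre is the algebra $T_1$ over $k$, and all three assertions follow from Proposition~\ref{prop:T}.
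\end{proof}

For instance, if $p$ is odd and $\cO=\mathbb Z_{(p)}$, then $\HH^{2N+1}(T_{1+p})\cong\cO/pN$. So the condition that $N$ annihilate the torsion cannot be replaced by the condition that $pN$ do so.

When there is a single parameter, as in this example, Theorem~\ref{thm:main} has a full converse.

\begin{prop}\label{prop:one}
In the situation of Theorem~\ref{thm:main}, suppose that the parameter system for $B_k$ consists of one element $\bar z$. Then conditions {\rm(i)--(iv)} hold if and only if $B_K$ satisfies \FG.
\end{prop}

\begin{proof}
Suppose that $B_K$ satisfies \FG. The numbers $\dim_K\cH^n(B_K)\le\dim_k\cH^n(B_k)$ are bounded. By graded Noether normalization, $B_K$ also has a single parameter, of degree $d'$ say. Choose an $n_0$ as in Lemma~\ref{lem:koszul}(ii) that serves for both fibres, and put $s=n_0+1$.

The class $\bar z$ acts on $\cH^*(B_k,\Gamma_k)$ through $\Ext^d_{\Gamma_k}(\Gamma_k,\Gamma_k)=0$. Hence $\cH^n(B_k,\Gamma_k)=0$ for $n\ge n_0$, and then $\cH^n(B,\Gamma)=0$ by Nakayama's lemma. Let $Y$ be the $s$-th syzygy of $\one$ in a resolution by free modules of finite rank. It is free over $\cO$, and dimension shifting gives
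\begin{equation}\label{eq:shift}
\cH^n(B)\cong\cH^{n+s}(B,Y)\qquad\text{for } n\ge n_0.
\end{equation}
Let $\lambda$ be the sum of the lengths of the torsion submodules of $\cH^s(B,Y)$ and $\cH^{s+1}(B,Y)$. Choose a multiple $N$ of $d'$ with $dN\ge n_0$ and $\mu=\mu(N)>\lambda$. By periodicity over $K$, the $\cO$-modules $\cH^s(B,Y)$ and $\cH^{s+dN}(B,Y)$ have the same rank $\rho$.

Let $z_N$ be as in the proof of Theorem~\ref{thm:main}. For every module $M$ annihilated by $\pi^\mu$, right multiplication by $z_N$ is a chain map $C^*(M)\to C^*(M)[dN]$. Its mapping cone is an exact functor of $M$. The cone has no cohomology in degrees $\ge n_0$ when $\pi M=0$, and therefore the same holds whenever $\pi^\mu M=0$. Consequently
$$\cH^s(B,Y/\pi^\mu Y)\cong\cH^{s+dN}(B,Y/\pi^\mu Y).$$
We compare lengths by means of the exact sequences
$$0\to\cH^n(B,Y)/\pi^\mu\to\cH^n(B,Y/\pi^\mu Y)\to\cH^{n+1}(B,Y)[\pi^\mu]\to0,$$
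where $[\pi^\mu]$ denotes the kernel of $\pi^\mu$. For $n=s$ the middle term has length at most $\mu\rho+\lambda$. For $n=s+dN$ the first term has length at least $\mu\rho$. By \eqref{eq:shift}, the module $\cH^{dN+1}(B)[\pi^\mu]$ thus has length at most $\lambda<\mu$. Hence $\tau(dN+1)<\mu(N)$.
\end{proof}

\noindent
\underline{{\bf Applications.}} We return to the setting of \cite[Theorems 5.5 and 5.6]{NWW}, and then turn to filtered algebras.

\begin{corollary}\label{cor:number}
Let $\cR\subset\mathbb C$ be obtained from the ring of integers of a number field by inverting one nonzero element. Let $B$ be an algebra (resp.\ Hopf algebra) that is free of finite rank over $\cR$, and put $A=B_{\mathbb C}$. Let $\fm$ be a maximal ideal above $p$ such that $A'=B/\fm B$ satisfies \fg\ (resp.\ \hfg), with a parameter system of degree $d$. Let $t_n$ be the exponent of the finite group of $\fm$-power torsion elements in $\cH^n(B)$. Then $A$ satisfies \fg\ (resp.\ \hfg) in each of the following cases:
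\begin{enumerate}[\rm(i)]
\item $t_{dN+1}=1$ for some $N\ge1$, which holds if $\dim\cH^{dN}(A')=\dim\cH^{dN}(A)$;
\item $\fm$ is unramified and $t_{dN+1}$ divides $N$ for some $N\ge1$;
\item $\liminf_{i\to\infty}t_{dp^i+1}/p^i=0$, which holds if $t_n=o(n)$.
\end{enumerate}
In each case the sequence $t_n$ is in fact bounded.
\end{corollary}

\begin{proof}
We verify condition (i) of Theorem~\ref{thm:main} over $\cO=\cR_\fm$, noting that $\tau(n)\le e\,v_p(t_n)$. In case (i) it holds because $\mu(N)\ge1$. The remark on dimensions follows from the universal coefficient sequence
$$0\to\cH^n(B)\ot\cR/\fm\to\cH^n(A')\to\Tor_1^\cR(\cH^{n+1}(B),\cR/\fm)\to0.$$
In case (ii) we have $\tau(dN+1)\le v_p(N)=\mu(N)-1$. In case (iii), Lemma~\ref{lem:mu}(i) shows that $\mu(p^i)-ie$ is bounded below, whereas $\tau(dp^i+1)-ie$ is not.
\end{proof}

\begin{example}
Let $p$ be odd and $\cO=\mathbb Z_{(p)}$. Let $B$ be the tensor product of Sweedler's Hopf algebra over $\cO$ with the group algebra of $\mathbb Z/p$. By the K\"unneth formula, $\coh^*(B,\cO)=\cO[u,w]/(pw)$ with $u$ and $w$ of degree $2$. Condition \eqref{eq:tor} fails in every positive even degree, and the cohomology rings of the two fibres have different Krull dimensions. Nevertheless \eqref{eq:crit} holds for every $N$.
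\end{example}

\noindent
{\bf Filtered algebras in positive characteristic:}
Let $A$ be a finite dimensional (Hopf) algebra with a finite increasing filtration $(F_iA)_{i\in\mathbb Z}$, running from $0$ to $A$, that is respected by all structure maps. Decreasing filtrations are included by changing the sign of the index. The induced filtration on cochains gives the May spectral sequence, which has $E_1=\cH^*(\gr A)$ and converges to $\cH^*(A)$; see \cite[Appendix A]{NWW}. We denote its differentials by $\partial_r$.

\begin{theorem}\label{thm:filtered}
Let $A$ be a finite dimensional filtered algebra (resp.\ Hopf algebra) over a field $k$ of characteristic $p>0$. Assume that $\gr A$ satisfies \fg\ (resp.\ \hfg), with a parameter system of degree $d$. Suppose that for some $i\ge0$ all differentials $\partial_r$ with $r\ge p^i$ vanish on total degree $dp^i$. Then the May spectral sequence collapses at a finite page, and $A$ satisfies \fg\ (resp.\ \hfg).
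\end{theorem}

\begin{proof}
The Rees algebra $\bigoplus_jF_jA\,t^j$ is free of finite rank over $k[t]$, and it is a Hopf algebra if $A$ is. Let $B$ be its extension to $\cO=k[t]_{(t)}$. Then $B_k=\gr A$ and $B_K=A\ot_kk(t)$. The cochain complex of $B$ is the localized Rees complex of the filtered cochain complex of $A$.

A complex of finite dimensional filtered vector spaces is a direct sum of one dimensional complexes and of two dimensional acyclic complexes. Consider a summand of the second kind, in degrees $n$ and $n+1$, whose differential shifts the filtration by exactly $r\ge1$. It contributes a nonzero differential $\partial_r$ on total degree $n$, and a summand $\cO/t^r$ of $\cH^{n+1}(B)$. The other summands contribute neither differentials $\partial_r$ with $r\ge1$ nor torsion. So $\tau(n+1)$ is the largest $r\geq 1$ for which $\partial_r$ is nonzero on total degree $n$, or $0$ if there is no such $r$.

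The hypothesis now reads $\tau(dp^i+1)<p^i=\mu(p^i)$. By Theorem~\ref{thm:main}, the sequence $\tau(n)$ is bounded, so the spectral sequence collapses. By the same theorem $A\ot_kk(t)$ satisfies \FG, and hence so does $A$.
\end{proof}

\begin{remark}
The filtration on cochains of degree $n$ lies in a range of size $O(n)$. So there is always a constant $C$ such that $\partial_r$ vanishes on total degree $dp^i$ for $r\ge Cp^i$. Theorem~\ref{thm:filtered} asks only that this estimate be improved by a constant factor, for one value of $i$.
\end{remark}


\section{A criterion for the finite generation conditions in characteristic zero}\label{sec:global}

The structure constants of a finite dimensional (Hopf) algebra $A$ over any field generate a domain $\cR$ of finite type over $\mathbb Z$. Thus $A$ is obtained by extension of scalars from a (Hopf) algebra $B$ that is free over $\cR$. If $K$ is the fraction field of $\cR$, then $A$ satisfies \FG\ if and only if $B_K$ does. The residue fields at the maximal ideals of $\cR$ are finite, so the next result characterizes \FG\ for $A$ in terms of algebras over finite fields.

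\begin{theorem}\label{thm:global}
Let $\cR$ be a domain of finite type over $\mathbb Z$ with fraction field $K$. Let $B$ be an algebra (resp.\ Hopf algebra) that is free of finite rank over $\cR$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $B_K$ satisfies \fg\ (resp.\ \hfg).
\item $B[1/f]$ satisfies \FG\ over $\cR[1/f]$ for some nonzero $f\in\cR$.
\item For some $d$, the maximal ideals $\fm$ such that $B/\fm B$ has a parameter system of degree $d$ are dense in $\operatorname{Spec}\cR$.
\end{enumerate}
If they hold, then for each module $W$ there is a nonzero $f\in\cR$ such that, for all maximal ideals $\fm$ not containing $f$, the algebra $B/\fm B$ satisfies \FG\ and
$$\Tor_1^\cR(\cH^n(B,W),\cR/\fm)=0\qquad\text{for all } n\ge0.$$
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): After clearing denominators, we may assume that a parameter system $\zeta$ for $B_K$ comes from $\cH^d(B)$. Choose a bounded above resolution $P^*$ of $X(\zeta)$ by finitely generated projective modules. By Lemma~\ref{lem:koszul}(i), $X(\zeta)_K$ is perfect. So for large $n$ the complex $P^*$ is exact in degrees $\le -n$, and $\Omega=\operatorname{coker}(P^{-n-1}\to P^{-n})$ becomes projective over $\Gamma_K$. A splitting of $P^{-n}_K\to\Omega_K$ is defined over $\cR[1/f]$ for some $f\neq0$. Then $X(\zeta)[1/f]$ is perfect, and $\zeta$ is a parameter system for $B[1/f]$.

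(ii)$\Rightarrow$(iii): If $f\notin\fm$, every module for $B/\fm B$ is a module for $B[1/f]$. Hence a parameter system for $B[1/f]$ reduces to one for $B/\fm B$. These maximal ideals are dense because $\cR$ is a Jacobson domain.

(iii)$\Rightarrow$(i): By density we can choose $\fm$ as in (iii) at which the cokernel of $\delta:C^d\to C^{d+1}$ is free. Over $\cR_\fm$, the image and the kernel of this map are then direct summands. So every cocycle of degree $d$ for $B/\fm B$ lifts to a cocycle over $\cR_\fm$. By Lemma~\ref{lem:local} we obtain a parameter system over $\cR_\fm$, and after localization one for $B_K$.

For the last assertion, choose $f$ and $\zeta$ as in the first step. Then $\cH^*(B,W)[1/f]$ is a finite module over the finitely generated algebra $\cR[1/f][\zeta]$. By generic freeness \cite[Theorem 24.1]{Mat}, a finite module over a finitely generated algebra over a noetherian domain becomes free over the domain once a suitable nonzero element is inverted. After replacing $f$ by a multiple, all the summands $\cH^n(B,W)[1/f]$ are therefore flat.
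\end{proof}

Apply the last assertion to the direct sum of $\one$ and a lattice in the radical. We see that, for an algebra over a number field, the hypotheses of \cite[Theorems 5.5 and 5.6]{NWW} are necessary at all but finitely many primes. The same is then true of \eqref{eq:crit}.

Over a number field, condition (iii) asks for infinitely many reductions with parameters of one fixed degree. The degree may even be allowed to grow slowly.

\begin{corollary}
Let $K$ be a number field with ring of integers $\cO_K$, and let $\cR=\cO_K[1/f]$ with $0\neq f\in\cO_K$. If $B_K$ does not satisfy \FG, there is a constant $C$ such that, for every $d\ge2$, at most $C^d$ maximal ideals $\fm$ give a reduction $B/\fm B$ with a parameter system of degree at most $d$.

In particular, $B_K$ satisfies \FG\ if, along a set of maximal ideals of positive upper natural density, the reductions have parameter systems of degree $o(\log|\cR/\fm|)$.
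\end{corollary}

\begin{proof}
Let $n$ be the rank of $B$. Multiply a basis by a power of $f$ so that the structure constants of the product, and of the counit in the Hopf setting, lie in $\cO_K$. Let $h\ge1$ bound the absolute values of all their conjugates. The matrix of $\delta:C^d\to C^{d+1}$ has at most $m=n^{d+2}$ rows and columns, and each entry is a signed sum of at most $d+2$ of these constants.

Let $\Delta_d$ be a nonzero minor of largest size, with $\Delta_d=1$ if the matrix is zero. Its conjugates have absolute value at most $m!\,((d+2)h)^m$. Taking the norm, we find that $\Delta_d$ lies in at most $C_1^d$ maximal ideals, for a constant $C_1$. At any other $\fm$ the cokernel of $\delta$ is torsion free, and so is its submodule $\cH^{d+1}(B)$. By Theorem~\ref{thm:main} with $N=1$, the reduction at such an $\fm$ has no parameter system of degree $d$. Summing over the even degrees up to $d$ proves the first assertion.

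Under the hypothesis of the second assertion, the first would leave only $x^{o(1)}$ ideals of norm at most $x$ in the given set. This contradicts the prime ideal theorem.
\end{proof}


\appendix
\section{Hochschild cohomology of a triangular matrix algebra}

Here we carry out the computation used in Theorem~\ref{thm:sharp}. The way in which a parameter of infinite order removes cohomology is modelled on the quantum exterior algebra of \cite{BGMS}. Let $\cR$ be a noetherian domain with fraction field $K$.

\subsection{A periodic algebra}
Let $E=\cR e_1\oplus\cR e_2$, with $e_1,e_2$ orthogonal idempotents. Let $V=\cR\alpha\oplus\cR\beta$ be the $E$-bimodule with $\alpha=e_1\alpha e_2$ and $\beta=e_2\beta e_1$. Put $\Lambda=E\oplus V$, with $V^2=0$. For $t\in\cR^\times$, let $\sigma_t$ be the automorphism of $\Lambda$ that fixes $E$ and $\beta$ and sends $\alpha$ to $t\alpha$. Let $\Lambda(t)$ be the invertible bimodule obtained from $\Lambda$ by twisting the right action by $\sigma_t$.

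Since $E$ is separable, the normalized bar resolution relative to $E$ is a projective bimodule resolution of $\Lambda$. Its terms are $P_n=\Lambda\ot_EV^{\ot_En}\ot_E\Lambda$, and its differential is
$$1\ot v_1\cdots v_n\ot1\longmapsto v_1\ot v_2\cdots v_n\ot1+(-1)^n\,1\ot v_1\cdots v_{n-1}\ot v_n.$$
The two alternating words of length $n$ in $\alpha,\beta$ form a basis of $V^{\ot_En}$; for $n=0$ we read them as $e_1,e_2$. Deleting the last two letters gives isomorphisms $P_{n+2}\to P_n$ that commute with the differentials. The resulting chain map is surjective with kernel $P_1\to P_0$. It therefore represents a class $\theta\in\HH^2(\Lambda)$ whose cone is perfect.

The complex $\Hom_{E^e}(V^{\ot_En},\Lambda(t))$ computes $\HH^*(\Lambda,\Lambda(t))$ and is free of rank two in each degree. Cochains take values in $E$ when $n$ is even, and in $V$ when $n$ is odd. The differential vanishes on odd degrees because $V^2=0$. On even degrees it is
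$$(a_1,a_2)\longmapsto(a_2-ta_1,\ a_1-a_2).$$
Hence $\HH^n(\Lambda)\cong\cR$ for all $n\ge0$, while for $t\ne1$
\begin{equation}\label{eq:twisted}
\HH^n(\Lambda,\Lambda(t))\cong\begin{cases}0&\text{if $n$ is even,}\\ \cR/(t-1)&\text{if $n$ is odd.}\end{cases}
\end{equation}
Conjugation by $\Lambda(t)$ acts on $\HH^*(\Lambda)$ as the automorphism $\sigma_t$ does, namely by $f\mapsto\sigma_t\circ f\circ(\sigma_t^{-1})^{\ot n}$. Counting the letters $\alpha$ shows that this action is multiplication by $t^{-N}$ in degrees $2N$ and $2N+1$.

\subsection{The triangular algebra}
For $q\in\cR^\times$, put
$$M=\Lambda\oplus\Lambda(q),\qquad T=T_q=\begin{pmatrix}\Lambda&M\\0&\Lambda\end{pmatrix}.$$
This algebra is free of rank $16$, and its formation commutes with base change.

\begin{prop}\label{prop:T}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $T_1$ has a parameter system consisting of one class in $\HH^2(T_1)$.
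\item If $q$ is not a root of unity, then $\HH^{2N+1}(T_q)\cong\cR/(q^N-1)$ for all $N\ge1$, and $(T_q)_K$ does not satisfy \fg.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $T_1=\Lambda\ot Q$, where $Q$ is the path algebra of the Kronecker quiver. The algebra $Q$ has a projective bimodule resolution of length one. The cone of $\theta\ot1\in\HH^2(T_1)$ is $\operatorname{cone}(\theta)\ot Q$, which is therefore perfect. Apply Lemma~\ref{lem:koszul}(i).

(ii) We use the long exact sequence of a triangular matrix algebra \cite{Cib,MP}, and recall its derivation since we work over a ring. Let $g_1,g_2$ be the diagonal idempotents of $T$. The ideals $I_1=g_1T$ and $I_2=Tg_2$ have sum $T$ and intersection $M$, so there is an exact sequence of bimodules
\begin{equation}\label{eq:MV}
0\to M\to I_1\oplus I_2\to T\to0.
\end{equation}
The functor $G_{ij}(X)=Tg_i\ot_\Lambda X\ot_\Lambda g_jT$ is exact, since $Tg_i$ and $g_jT$ are free over $\Lambda$ on the relevant sides. It is left adjoint to the exact functor $Y\mapsto g_iYg_j$. Hence
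$$\Ext^*_{T^e}(G_{ij}(X),Y)\cong\Ext^*_{\Lambda^e}(X,g_iYg_j).$$
We have $I_i=G_{ii}(\Lambda)$ and $M=G_{12}(M)$. Applying $\Ext^*_{T^e}(-,T)$ to \eqref{eq:MV} gives
$$\cdots\to\HH^n(T)\to\HH^n(\Lambda)^{\oplus 2}\xrightarrow{\ \varphi_n\ }\Ext^n_{\Lambda^e}(M,M)\to\HH^{n+1}(T)\to\cdots,$$
where $\varphi_n(a,b)=a\ot_\Lambda M-M\ot_\Lambda b$. The decomposition of $M$ yields
$$\Ext^n_{\Lambda^e}(M,M)\cong\HH^n(\Lambda)\oplus\HH^n(\Lambda)\oplus\HH^n(\Lambda,\Lambda(q))\oplus\HH^n(\Lambda,\Lambda(q^{-1})).$$
Here the second summand is identified with $\Ext^n_{\Lambda^e}(\Lambda(q),\Lambda(q))$ by $a\mapsto a\ot_\Lambda\Lambda(q)$. By the description of conjugation above,
$$\varphi_n(a,b)=(a-b,\ a-q^{-N}b,\ 0,\ 0)\qquad\text{for } n\in\{2N,2N+1\}.$$
Let $N\ge1$. Then $\varphi_{2N+1}$ is injective, and by \eqref{eq:twisted} the cokernel of $\varphi_{2N}$ is $\cR/(q^N-1)$. This gives the formula for $\HH^{2N+1}(T)$.

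Over $K$ the map $\varphi_n$ is bijective for all $n\ge2$, so $\HH^*(T_K)$ is finite dimensional. Now take $Y=T/I_1$. Then $g_1Y=0$ and $g_2Yg_2=\Lambda$, so \eqref{eq:MV} gives $\HH^n(T_K,Y_K)\cong\HH^n(\Lambda_K)\neq0$ for all $n\ge 0$. Thus $\HH^*(T_K,Y_K)$ is not finitely generated over $\HH^*(T_K)$.
\end{proof}


\end{document}
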